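\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

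\begin{document}

\title[Unitary Local Models at Special Parahoric Level]{A Short Proof for Unitary Local Models\\ at Special Parahoric Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pappas--Rapoport and Arzdorf on the local models of ramified unitary groups at special parahoric level: the special fiber is irreducible, reduced, normal and Frobenius split, and it has rational singularities. The three special parahorics are treated together, for every signature and every residue characteristic other than two. The proof uses no matrix charts, no nilpotent orbits and no affine flag varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Motivation and Main Results}
The singularities of an integral model of a PEL Shimura variety with parahoric level structure can be studied on a projective scheme defined by linear algebra \cite{RZ}. For a ramified unitary group this scheme is usually not flat \cite{P}, so one replaces it by the closure of its generic fiber, the \emph{local model}. A closure comes without equations, and its special fiber is correspondingly hard to determine. The purpose of this paper is a simple proof of the following result.

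\begin{thm}[main theorem, cf.\ Thm.~\ref{thm:main}]
At special parahoric level, the local model of a quasi-split ramified unitary similitude group in residue characteristic $\neq2$ has an irreducible and reduced special fiber. This fiber is normal, has rational singularities, and in positive characteristic is Frobenius split.
\end{thm}

By an argument of Hironaka, the theorem follows from two statements.

\begin{thm}[first step, cf.\ Thm.~\ref{thm:first}]
The special fiber is irreducible and generically reduced.
\end{thm}

\begin{thm}[second step, cf.\ Thm.~\ref{thm:second}]
The underlying reduced scheme of the special fiber is normal, has rational singularities, and in positive characteristic is Frobenius split.
\end{thm}

There are three types of special parahoric. Pappas and Rapoport \cite[Thm.~5.1]{PR09} settled two of them by means of nilpotent orbits for symmetric pairs. Arzdorf \cite{A} settled the third by computing two affine charts. Richarz \cite{Ri} gave another proof of the third case, using an auxiliary model one of whose components resolves the special fiber. The theorem is also a consequence of Zhu's proof of the coherence conjecture \cite{Zh}. For the second step, all these proofs embed the special fiber in a twisted affine flag variety and invoke the theorem on the singularities of its Schubert varieties \cite[Thm.~8.4]{PR08}.

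We start from the observation that the three cases have a common normal form. There is a lattice $U$ with a symmetric or alternating form $\beta$ such that the local model is the closure, in the Lagrangian Grassmannian of $U\oplus U^\vee$, of the locus
\[
\beta|_W=\pi z .
\]
Here $W$ runs through a Grassmannian of subspaces of $U$, $z$ is a form on $W$, and $\pi$ is the uniformizer. The first step amounts to setting $\pi=0$: the subspace $W$ becomes isotropic and $z$ becomes arbitrary. This also produces a resolution $\tilde Y$ of the special fiber, a bundle of Lagrangian Grassmannians over an isotropic Grassmannian. A reader who grants the results on affine flag varieties used in the earlier proofs can stop there. We prove the second step as well, directly on $\tilde Y$, from standard facts about finite-dimensional flag varieties. From \cite{A,PR09} we take only the definitions and the list of special parahorics.

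Several ingredients have appeared before. For the selfdual lattice, $\tilde Y$ is a component of the special fiber of Kr\"amer's model \cite{Kr}; it is described for all signatures by Zachos \cite[sect.~2]{Za}, following Pappas. Richarz's resolution is of the same kind. The second step follows Kempf's collapsing method \cite{Ke}, which L\H{o}rincz \cite{Lo} carried over to positive characteristic using good filtrations. Luo \cite{Lu} has recently used the affine part of $\tilde Y$ to find equations in the selfdual case. He makes a comparison like the one in sect.~\ref{ssec:normal} by a Koszul complex, under a bound on the characteristic, and obtains normality from affine Schubert varieties. Finally, the change of lattice in Lem.~\ref{lem:lattice}, which brings Arzdorf's case into line with the other two, is closely related to the exotic good reduction for even orthogonal groups in \cite{HPR}.

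\subsection*{Structure}
Section~\ref{sec:def} contains the definitions. In sect.~\ref{sec:special} we state the main theorem and deduce it from the two steps, which are proved in sects.~\ref{sec:first} and~\ref{sec:second}.

\section{Definition of the Local Model}\label{sec:def}
The setting is that of \cite{PR09,A}, restricted to maximal parahorics.

\subsection{Standard Lattices}
Let $F_0$ be a complete discretely valued field whose residue field $k$ is perfect of characteristic $p\neq2$; we allow $p=0$. Let $F=F_0(\pi)$, where $\pi^2$ is a uniformizer of $F_0$. Fix $n\ge3$ and put $m=\lfloor n/2\rfloor$. Give $V=F^n$ the hermitian form $\phi$, linear in the first variable, with $\phi(e_i,e_{n+1-j})=\delta_{ij}$. The decomposition
\[
\phi(x,y)=(x,y)+\pi\langle x,y\rangle
\]
defines $F_0$-valued forms, of which $(\,,\,)$ is symmetric and $\langle\,,\,\rangle$ is alternating. Multiplication by $\pi$ is skew-adjoint for both, and $(x,y)=\langle\pi x,y\rangle$.

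For $0\le i<n$, let $\Lambda_i$ be the $\OO_F$-span of $\pi^{-1}e_1,\dots,\pi^{-1}e_i,e_{i+1},\dots,e_n$, and put $\Lambda_{i+ln}=\pi^{-l}\Lambda_i$ for $l\in\mathbb Z$. Then $\Lambda_j$ is dual to $\Lambda_{-j}$ under $\langle\,,\,\rangle$ and to $\Lambda_{n-j}$ under $(\,,\,)$.

\subsection{Naive Local Model}
Fix $I=\{i\}$ with $i\in\{0,m\}$, and a signature $n=r+s$ with $0<s\le r$. Thus $s\le m$. The reflex field $E$ is $F$ if $r\ne s$ and $F_0$ if $r=s$. For an $\OO_E$-scheme $S$, let $\Pi$ be the operator $\pi\ot1$ on $\Lambda_j\ot_{\OO_{F_0}}\OO_S$. An $S$-point of the projective $\OO_E$-scheme $M_I^{\naive}$ is a family of $\Pi$-stable submodules $\F_j\subset\Lambda_j\ot_{\OO_{F_0}}\OO_S$, for $j\equiv\pm i\pmod n$, such that:
\begin{enumerate}
\item[(N1)] each $\F_j$ is locally a direct summand of rank $n$;
\item[(N2)] the lattice inclusions map $\F_j$ to $\F_{j'}$ for $j<j'$, and $\pi\colon\Lambda_j\to\Lambda_{j-n}$ identifies $\F_j$ with $\F_{j-n}$;
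\item[(N3)] $\F_{-j}$ is the annihilator of $\F_j$ under $\langle\,,\,\rangle$;
\item[(N4)] $\Pi$ has characteristic polynomial $(T-\pi)^s(T+\pi)^r$ on $\F_j$.
\end{enumerate}
By (N2) and (N3), $\F_i$ determines the family. So $M_I^{\naive}$ is a closed subscheme of $\Grass(n,\Lambda_i\ot_{\OO_{F_0}}\OO_E)$.

\subsection{Local Model}
The \emph{local model} $M_I^{\loc}$ is the scheme-theoretic closure of the generic fiber in $M_I^{\naive}$. We work with $M=M_I^{\loc}\ot_{\OO_E}\OO_F$. It has the same special fiber and is again the closure of its generic fiber. From now on $\pi$ acts on $V\ot_{F_0}F$ as the scalar $1\ot\pi$, and a bar denotes reduction modulo $\pi$.

Let $V_\pm\subset V\ot_{F_0}F$ be the eigenspace of $\Pi$ for $\pm\pi$. For either form, $V_+$ and $V_-$ are isotropic and dual to each other. In the generic fiber all $\F_j$ coincide and decompose into eigenspaces. By (N3) and (N4), the generic fiber of $M$ is therefore
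\begin{equation}\label{eq:generic}
M_F=\{\,W_+\oplus(W_+^\perp\cap V_-)\ ;\ W_+\in\Grass(s,V_+)\,\}\cong\Grass(s,V_+).
\end{equation}
Hence $M$ is integral. As it is flat and projective, $\bar M$ is nonempty and of pure dimension~$rs$.

\section{Special Parahoric Level Structures}\label{sec:special}
By \cite[sect.~1.2]{PR09}, the special parahorics correspond to the following cases:
\[
\text{(i) $n$ odd, $I=\{0\}$;}\qquad\text{(ii) $n$ even, $I=\{m\}$;}\qquad\text{(iii) $n$ odd, $I=\{m\}$.}
\]
We say that a variety $Y$ has \emph{rational singularities} if there is a proper birational morphism $f\colon\tilde Y\to Y$ with $\tilde Y$ smooth, $f_*\OO_{\tilde Y}=\OO_Y$, and $R^jf_*\OO_{\tilde Y}=R^jf_*\omega_{\tilde Y}=0$ for $j>0$. This implies that $Y$ is Cohen--Macaulay \cite[sect.~3.4]{BK}.

\begin{thm}[main theorem]\label{thm:main}
In cases \textup{(i)--(iii)}, the special fiber of $M_I^{\loc}$ is irreducible, reduced and normal, and has rational singularities. If $p>0$, it is Frobenius split.
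\end{thm}

Closure commutes with flat base change, and the resolution constructed below is defined over $k$. The asserted properties descend from an algebraic closure to the perfect field $k$. (For Frobenius splitting, note that it means surjectivity of the evaluation map $\Hom(\Fr_*\OO,\OO)\to H^0(\OO)$.) After replacing $F_0$ by the completion of its maximal unramified extension, \emph{we assume from now on that $k$ is algebraically closed}.

\begin{proof}[Proof of the main theorem]
By Thms.~\ref{thm:first} and~\ref{thm:second}, the scheme $\bar M$ is irreducible and generically reduced, and $Y=\bar M_{\red}$ has all the stated properties. It remains to see that $\bar M=Y$. This is Hironaka's lemma, whose proof we recall.

The normalization $\nu\colon M'\to M$ is finite, since $\OO_F$ is complete. At the generic point $y$ of $Y$, the maximal ideal of $\OO_{M,y}$ is generated by $\pi$, so $\nu$ is an isomorphism near $y$. The special fiber $\bar M'$ has pure dimension $rs$, so all its generic points lie over $y$. It has no embedded points, because $M'$ is normal. Thus $\bar M'$ is integral, and finite and birational over the normal variety $Y$. Hence $\bar M'=Y$. It follows that $\OO_M\to\nu_*\OO_{M'}$ is surjective modulo $\pi$. By Nakayama's lemma and properness it is surjective. So $M'=M$ and $\bar M=Y$.
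\end{proof}

\section{Irreducibility and Generic Reducedness of the Special Fiber}\label{sec:first}

\begin{thm}[first step]\label{thm:first}
In cases \textup{(i)--(iii)}, the scheme $\bar M$ is irreducible and generically reduced.
\end{thm}

We bring $M$ into normal form, describe a candidate $Y$ for its special fiber, and compare the two in sect.~\ref{ssec:conclusion}.

\subsection{Selfdual Lattice}
Put $b=\langle\,,\,\rangle$ and $\eps=1$ in case (i), and $b=(\,,\,)$ and $\eps=-1$ in cases (ii) and (iii). Then $b(x,y)=-\eps\,b(y,x)$. For a module $N$ with a split perfect form of this symmetry, $\Lag(N)$ denotes the smooth projective scheme of Lagrangian direct summands. It is connected if $\eps=1$. If $\eps=-1$, it has two components, distinguished by the parity of the dimension of the intersection with a fixed Lagrangian.

\begin{lem}\label{lem:lattice}
There is a $\Pi$-stable $\OO_F$-lattice $N\subset V\ot_{F_0}F$, selfdual for $b$, such that $M$ is isomorphic to the closure of $M_F$ in $\Lag(N)$. The rank of $\Pi$ on $\bar N$ is $n$ in case \textup{(i)} and $2m$ in cases \textup{(ii)} and \textup{(iii)}.
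\end{lem}

A selfdual lattice $N$ is split, as it contains the Lagrangian $N\cap V_-$. We write $\X$ for the component of $\Lag(N)$ that contains $M_F$.

\begin{proof}
Let $\Lambda=\Lambda_i\ot_{\OO_{F_0}}\OO_F$. In cases (i) and (ii), take $N=\Lambda$.

In case (iii), put $e=e_{m+1}$. There is an orthogonal decomposition $\Lambda=\Lambda'\oplus\OO_Fe\oplus\OO_F\Pi e$, where $\Lambda'$ is selfdual of rank $4m$ as in case (ii), $b(e,e)=1$, and $b(\Pi e,\Pi e)=-\pi^2$. Put
\[
e'=\pi^{-1}\Pi e,\qquad N'=\Lambda'\oplus\OO_Fe,\qquad N=N'\oplus\OO_Fe'.
\]
The form $b$ is perfect on $N'$ and on $N$. Since $\Pi e=\pi e'$ and $\Pi e'=\pi e$, the lattice $N$ is $\Pi$-stable and $\Pi$ has rank $2m$ on $\bar N$. It suffices to construct a closed immersion $\iota\colon\X\to\Grass(n,\Lambda)$ that is the obvious inclusion on generic fibers.

Let $\F\in\X(S)$. A nondegenerate space of dimension $2n-1$ has no isotropic subspace of dimension $n$, so the $e'$-coordinate $\F\to\OO_S$ is surjective. Its kernel $\F'=\F\cap N'_S$ is thus a direct summand of rank $n-1$. Locally $\F=\F'\oplus\OO_S(x+e')$, with $x\in N'_S$ unique modulo $\F'$. Define
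\[
\iota(\F)=\F'\oplus\OO_S(\pi x+\Pi e)\ \subset\ N'_S\oplus\OO_S\Pi e=\Lambda_S.
\]
This is a direct summand of rank $n$, and it equals $\F$ when $\pi$ is invertible on $S$. It determines $\F'=\iota(\F)\cap N'_S$. In turn $\F'$ determines $\F$: locally $\F'^\perp/\F'$ is a hyperbolic plane, and its two isotropic lines give points on different components of $\Lag(N)$. So $\iota$ is a proper monomorphism, that is, a closed immersion.
\end{proof}

From now on we regard $M$ as a closed subscheme of $\X$.

\subsection{Normal Form}
Choose a Lagrangian complement $U$ to $N\cap V_-$ in $N$, and identify $N\cap V_-$ with $U^\vee$ by $\xi\mapsto b(\xi,\cdot)$. Then
\[
N=U\oplus U^\vee,\qquad b(u+\xi,v+\eta)=\xi(v)-\eps\,\eta(u).
\]
Define $\beta(u,v)=\frac12b(\Pi u,v)$ on $U$. As $\Pi$ is skew-adjoint, $\beta$ is \emph{$\eps$-symmetric}: $\beta(u,v)=\eps\beta(v,u)$. The operator $\Pi-\pi$ maps $N$ into $N\cap V_-=U^\vee$, so
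\begin{equation}\label{eq:Pi}
\Pi u=\pi u+2\beta(u,\cdot),\qquad \Pi\xi=-\pi\xi\qquad(u\in U,\ \xi\in U^\vee).
\end{equation}
Hence $\bar\beta$ has the same rank as $\Pi$ on $\bar N$. By Lem.~\ref{lem:lattice}, $\bar\beta$ is nondegenerate symmetric in case (i), symplectic in case (ii), and alternating with a one-dimensional radical in case (iii).

Let $\pr\colon\F\to U$ be the projection, and let $\X^\circ\subset\X$ be the locally closed subscheme where $W=\pr(\F)$ is a direct summand of rank $s$. It is open in the zero scheme of $\wedge^{s+1}\pr$. On $\X^\circ$, the intersection $\F\cap U^\vee$ is the annihilator $W^0$ of $W$, and $\F/W^0\subset W\oplus W^\vee$ is the graph of an $\eps$-symmetric form $z$ on $W$:
\[
\F=\{u+\xi\ ;\ u\in W,\ \xi|_W=z(u,\cdot)\}.
\]
Conversely, each pair $(W,z)$ defines a Lagrangian in this way. By \eqref{eq:Pi}, the space $V_+=(\Pi+\pi)U_F$ is the graph of $\pi^{-1}\beta$. So \eqref{eq:generic} becomes
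\begin{equation}\label{eq:normal}
M_F=\{(W,z)\ ;\ \beta|_W=\pi z\}\subset\X^\circ_F.
\end{equation}
The pairs $(W,z)$ form a connected scheme, so they all lie on $\X$. Thus $\X^\circ$ is a vector bundle of rank $c=s(s+\eps)/2$ over $\Grass(s,U)$.

\subsection{Isotropic Subspaces}
Let $G=\Grass(s,\bar U)$, with tautological bundle $\W$, and let $J\subset G$ be the zero scheme of $\bar\beta|_{\W}$.

In cases (i) and (ii), put $U^+=\bar U$. In case (iii), embed $\bar U$ as a hyperplane in a symplectic space $U^+$ of dimension $2m+2$. Let $H$ be $\SO(U^+)$ in case (i) and $\Sp(U^+)$ otherwise. Choose a Borel subgroup $B\subset H$ that stabilizes $\bar U$. The isotropic $s$-planes in $U^+$ form a flag variety $H/P$, where $P$ is the stabilizer of the unique $B$-stable one, $W_*$. In case (i) this uses that $n$ is odd.

The next lemma is well known; for case (iii) see \cite{Mi}.

\begin{lem}\label{lem:J}
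The scheme $J$ is smooth and irreducible of dimension $rs-c$. It is a Schubert variety in $H/P$.
\end{lem}

\begin{proof}
At $W\in J$, the derivative of the $c$ defining equations sends $h\in\Hom(W,\bar U/W)$ to $a+\eps a^{\mathrm t}$, where $a(v,w)=\bar\beta(hv,w)$. If $W$ does not meet the radical of $\bar\beta$, every bilinear form $a$ occurs. Otherwise $\eps=-1$, and in a basis of $W$ that starts with a generator of the radical, every strictly upper triangular $a$ occurs. In both cases the derivative maps onto the $\eps$-symmetric forms. So $J$ is smooth of codimension $c$.

Moreover, $J$ is a nonempty closed $B$-stable subvariety of $H/P$. Each of its connected components contains a $B$-fixed point, hence contains $W_*$. So $J$ is irreducible, and therefore a Schubert variety.
\end{proof}

\subsection{Resolution}\label{ssec:resolution}
Consider the incidence scheme and its projections
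\[
\tilde X=\{(W,\F)\in G\times\bar\X\ ;\ \pr(\F)\subset W\},\qquad q\colon\tilde X\to G,\qquad f\colon\tilde X\to\bar\X.
\]
For a Lagrangian $\F$, the condition means $W^0\subset\F\subset W\oplus\bar U^\vee$. Thus $\F\mapsto\E=\F/W^0$ identifies $q^{-1}(W)$ with the component $Z(W)$ of $\Lag(W\oplus W^\vee)$ that contains the graphs. It has dimension $c$, and $q$ is the locally trivial bundle $Z(\W)$. Put
\[
\tilde Y=q^{-1}(J),\qquad X=f(\tilde X),\qquad Y=f(\tilde Y),
\]
where the images have their reduced structures. By Lem.~\ref{lem:J}, the variety $\tilde Y$ is smooth and irreducible of dimension $rs$.

Over $\bar\X^\circ$ we must have $W=\pr(\F)$, so $f$ is an isomorphism there. Hence $\tilde X\to X$ and $\tilde Y\to Y$ are birational, and
\[
Y^\circ=\{(W,z)\in\bar\X^\circ\ ;\ \bar\beta|_W=0\}
\]
is a smooth dense open subscheme of both $\tilde Y$ and $Y$.

\subsection{Conclusion}\label{ssec:conclusion}
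\begin{proof}[Proof of Thm.~\ref{thm:first}]
By \eqref{eq:normal}, the closed conditions
\begin{equation}\label{eq:closed}
\wedge^{s+1}\pr=0,\qquad \beta(u,v)=\pi\,\xi(v)\quad\text{for all }u+\xi,\ v+\eta\in\F
\end{equation}
hold on $M_F$, and hence on $M$. For $\F\in\bar M(k)$, they say that $\pr(\F)$ is isotropic of dimension at most $s$. Maximal isotropic subspaces of $\bar U$ have dimension at least $m\ge s$, so $\pr(\F)$ is contained in some $W\in J$. Thus $\bar M_{\red}\subset Y$. Both have dimension $rs$ and $Y$ is irreducible, so
\begin{equation}\label{eq:Y}
\bar M_{\red}=Y.
\end{equation}
By the first condition in \eqref{eq:closed}, $M\cap\X^\circ$ is an open subscheme of $M$. By the second, $\beta|_W=\pi z$ holds on it. So its special fiber is a closed subscheme of the smooth variety $Y^\circ$. It has the same points by \eqref{eq:Y}, and therefore equals $Y^\circ$.
\end{proof}

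\section{Singularities of the Special Fiber}\label{sec:second}

\begin{thm}[second step]\label{thm:second}
The variety $Y=\bar M_{\red}$ is normal and has rational singularities. If $p>0$, it is Frobenius split.
\end{thm}

This follows from Props.~\ref{prp:normal}, \ref{prp:split} and~\ref{prp:canonical} on the resolution $f\colon\tilde Y\to Y$.

\subsection{Facts on Flag Varieties}
We use the following results. Here $K$ is a connected reductive group over $k$, and $Q\subset K$ is a parabolic subgroup.
\begin{enumerate}
\item[(F1)] Schubert varieties in $K/Q$ are normal. A globally generated line bundle on $K/Q$ has no higher cohomology on any Schubert variety, and its sections there extend to $K/Q$ \cite[Thms.~3.1.1 and~3.2.2]{BK}.
\item[(F2)] As a module over a Levi subgroup of $K$, the space of sections of a $K$-equivariant line bundle on $K/Q$ has a filtration whose quotients are dual Weyl modules (Donkin, Mathieu \cite[Thm.~1]{Ma}).
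\item[(F3)] For $p\ne2$, the sections of a globally generated line bundle on the variety of flags $W_1\subset\dots\subset W_s\subset U^+$, $\dim W_j=j$, restrict onto its sections on the subvariety of isotropic flags \cite[sect.~5]{HT12}.
\item[(F4)] Let $p>0$, and let $K$ be semisimple with Borel subgroup $B_K$ and maximal torus $T_K\subset B_K$. A Frobenius splitting $\sigma$ of a $B_K$-variety is \emph{canonical} if it is $T_K$-invariant and $x_\alpha(t)\cdot\sigma$ is a polynomial in $t$ of degree less than $p$, for every simple root subgroup $x_\alpha$ of $B_K$. The variety $K/Q$ has a canonical splitting compatible with all Schubert varieties. If a $B_K$-variety $Z$ has a canonical splitting compatible with a closed $B_K$-stable subvariety $Z_1$, then $K\times^{B_K}Z$ has a splitting compatible with $K\times^{B_K}Z_1$ and with the preimages of all Schubert varieties in $K/B_K$. This is due to Mathieu; see \cite[sect.~4.1, in particular Thm.~4.1.15 and Prop.~4.1.17]{BK}, and also \cite[sect.~5]{HT08} for the compatibility with $K\times^{B_K}Z_1$.
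\end{enumerate}

Let $\LL=\det\F^\vee$ and $\A=\det\W^\vee$ be the ample Pl\"ucker bundles on $\bar\X$ and $G$. We use the same letters for their pullbacks. Since $\det\W^0\cong\det\W$, we have on $\tilde X$
\begin{equation}\label{eq:L}
\LL\cong\det\E^\vee\ot\A.
\end{equation}
For a coherent sheaf $\mathcal S$ on $\tilde X$ and $d\gg0$, Serre's theorems show that $R^jf_*\mathcal S\ot\LL^d$ is globally generated, with space of sections $H^j(\tilde X,\mathcal S\ot\LL^d)$. We can therefore test vanishing of direct images, and surjectivity of maps between them, on these cohomology groups.

\subsection{Normality}\label{ssec:normal}
For integers $\lambda_1\ge\dots\ge\lambda_s$, put $\lambda_{s+1}=0$ and consider the line bundle
\[
\A_\lambda=\bigotimes_{j=1}^s(\det W_j^\vee)^{\lambda_j-\lambda_{j+1}}
\]
on flags $W_1\subset\dots\subset W_s$. Its sections on the variety of complete flags in an $s$-dimensional space $W$ form the module $S_\lambda W^\vee$. These are the dual Weyl modules of $\GL(W)$.

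\begin{lem}\label{lem:schur}
If $\lambda_s\ge0$, the bundle $S_\lambda\W^\vee$ has no higher cohomology on $G$ or on $J$, and every section over $J$ extends to $G$.
\end{lem}

\begin{proof}
Let $G'\to G$ and $J'\to J$ be the bundles of complete flags in $\W$. By (F1) on the fibers, it suffices to prove the same statements for $\A_\lambda$ on $G'$ and $J'$. Now $G'$ is a flag variety of $\GL(\bar U)$, and by Lem.~\ref{lem:J}, $J'$ is a Schubert variety in the variety of isotropic flags in $U^+$. As $\lambda_s\ge0$, the bundle $\A_\lambda$ is globally generated on the variety of all flags $W_1\subset\dots\subset W_s$ in $U^+$. So (F1) gives the vanishing. A section over $J'$ extends to the isotropic flags by (F1), and then to all flags in $U^+$ by (F3). Restrict this extension to $G'$.
\end{proof}

\begin{prp}\label{prp:normal}
We have $f_*\OO_{\tilde Y}=\OO_Y$ and $R^jf_*\OO_{\tilde Y}=0$ for $j>0$. In particular, $Y$ is normal.
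\end{prp}

\begin{proof}
Let $d\gg0$. Then $\LL^d$ has no higher cohomology on the fibers of $q$. By \eqref{eq:L}, its direct image on $G$, and likewise on $J$, is the bundle associated with $\W$ and the $\GL(W)$-module
\[
R_d=H^0\bigl(Z(W),(\det\E^\vee)^d\bigr)\ot(\det W^\vee)^d.
\]
Here $Z(W)$ is a flag variety of $\Sp(W\oplus W^\vee)$ or $\SO(W\oplus W^\vee)$, and $\GL(W)$ is a Levi subgroup. By (F2), the module $R_d$ has a filtration with quotients $S_\lambda W^\vee$.

By the Pl\"ucker embedding of $Z(W)$, the module $R_d$ is also a quotient of
\[
\Sym^d\bigl(\wedge^s(W^\vee\oplus W)\ot\det W^\vee\bigr).
\]
All weights of this module are nonnegative combinations of the weights of $W^\vee$. So $\lambda_s\ge0$ for each $\lambda$ in the filtration. Lemma~\ref{lem:schur} and induction along the filtration now show that $H^j(\tilde Y,\LL^d)=0$ for $j>0$, and that $H^0(\tilde X,\LL^d)\to H^0(\tilde Y,\LL^d)$ is onto. Hence $R^jf_*\OO_{\tilde Y}=0$ for $j>0$, and $f_*\OO_{\tilde X}\to f_*\OO_{\tilde Y}$ is onto.

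The variety $X=\{\F\in\bar\X\,;\ \dim(\F\cap\bar U^\vee)\ge r\}$ is irreducible and stable under the parabolic subgroup that stabilizes $\bar U^\vee$. It is thus a Schubert variety in $\bar\X$, and normal by (F1). So $f_*\OO_{\tilde X}=\OO_X$. The surjection $\OO_X\to f_*\OO_{\tilde Y}$ factors through the subsheaf $\OO_Y$, whence $\OO_Y=f_*\OO_{\tilde Y}$.
\end{proof}

\subsection{Frobenius Splitting}
Let $D=\tilde Y\setminus Y^\circ$, with its reduced structure.

\begin{prp}\label{prp:split}
If $p>0$, then $\tilde Y$ has a Frobenius splitting compatible with $D$, and $Y$ is Frobenius split.
\end{prp}

\begin{proof}
Let $Z=Z(W_*)$, and let $Z_1\subset Z$ be the closed set of those $\E$ with $\E\cap W_*^\vee\ne0$. The group $P$ acts on both through $\GL(W_*)$. Then $\tilde Y$ is the part of $H\times^PZ$ over $J$, and $D$ is its intersection with $H\times^PZ_1$.

We claim that the $B$-variety $Z$ has a canonical splitting compatible with $Z_1$. If $s=1$ and $\eps=-1$, then $Z$ is a point and this is trivial. Otherwise $Z$ is a flag variety of the semisimple group $K=\Sp(W_*\oplus W_*^\vee)$ or $\SO(W_*\oplus W_*^\vee)$. Let $B_K$ be the Borel subgroup of $K$ that stabilizes $W_*^\vee$ and contains the image of $B$ in the Levi subgroup $\GL(W_*)$. Then $Z_1$ is a union of Schubert varieties, so (F4) gives a splitting compatible with $Z_1$ that is canonical for $B_K$. Under $B\to B_K$, a maximal torus of $B$ maps onto one of $B_K$, which we take as $T_K$. The first $s-1$ simple root subgroups of $B$ map isomorphically to simple root subgroups of $B_K$, and the others act trivially on $W_*$. So the splitting is also canonical for $B$, as claimed.

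By (F4) and Lem.~\ref{lem:J}, the variety $H\times^BZ$ is split compatibly with $H\times^BZ_1$ and with the preimage of $J$. A splitting descends along any proper morphism $g$ with $g_*\OO=\OO$, compatibly with the images of compatibly split subvarieties \cite[Lem.~1.1.8]{BK}. Applied to the $P/B$-bundle $H\times^BZ\to H\times^PZ$, this gives a splitting compatible with $\tilde Y$ and $H\times^PZ_1$, hence with their intersection $D$. By Prop.~\ref{prp:normal}, the splitting of $\tilde Y$ descends to $Y$.
\end{proof}

\subsection{Canonical Bundle}

\begin{prp}\label{prp:canonical}
We have $R^jf_*\omega_{\tilde Y}=0$ for $j>0$.
\end{prp}

\begin{proof}
For $p=0$ this is the Grauert--Riemenschneider theorem. Let $p>0$. The determinant of the projection $\E\to\W$ cuts out an effective divisor $\Delta$ on $\tilde Y$ with support $D$, possibly empty. By \eqref{eq:L}, we have $\OO(\Delta)\cong\LL\ot\A^{-2}$.

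Choose $l\ge1$ with $\Delta\le(p^l-1)D$. The $l$th iterate of the splitting in Prop.~\ref{prp:split} maps $\Fr^l_*\OO(-D)$ to $\OO(-D)$. Twisting by $\OO(D)$, we see that $\OO\to\Fr^l_*\OO((p^l-1)D)$ splits, and hence so does $\OO\to\Fr^l_*\OO(\Delta)$. For $d\ge1$, tensoring with $\LL^{-d}$ gives injections
\[
H^j(\tilde Y,\LL^{-d})\hookrightarrow H^j\bigl(\tilde Y,(\LL^{dp^l-1}\ot\A^2)^{-1}\bigr).
\]
The bundle $\LL^{dp^l-1}\ot\A^2$ is ample, since $\tilde Y$ is closed in $G\times\bar\X$. Kodaira vanishing holds on smooth projective Frobenius split varieties \cite[Thm.~1.2.9]{BK}, so the right side is zero for $j<rs$. By Serre duality, $H^j(\tilde Y,\omega_{\tilde Y}\ot\LL^d)=0$ for all $j>0$ and $d\ge1$. The proposition follows.
\end{proof}

This proves Thm.~\ref{thm:second}, and with it the main theorem.

\end{document}
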